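\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rC}{\mathrm C}
\newcommand{\rD}{\mathrm D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\atm}{\mathrm a}
\newcommand{\ocn}{\mathrm o}
\newcommand{\nH}{\nabla_{\rH}}
\newcommand{\DeH}{\Delta_{\rH}}
\newcommand{\dH}{\operatorname{div}_{\rH}}
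\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\title[The stochastic CAO-system]{Long-term behaviour of the stochastic CAO-system: Mixing of an unforced ocean by a random atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q86, 60H15, 37A25, 35B60}
\keywords{CAO-problem, primitive equations, invariant measure, degenerate noise, unique continuation}

\begin{document}

\begin{abstract}
We study the three-dimensional coupled atmosphere-ocean system of Lions, Temam and Wang with its nonlinear drag law. White noise of arbitrary strength acts on fourteen large-scale modes of the atmosphere, and no force acts in the ocean. For each value of the total momentum we prove that there is exactly one invariant measure, and that the law of every solution converges to it faster than any power of time. The main step is an almost sure unique continuation theorem across the sea surface, where the Cauchy data lack the pressure. We recover the pressure from the temporal roughness of the wind stress.
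\end{abstract}

\maketitle

\section{Introduction}

Large-scale motions of air and sea water are described by the \emph{primitive equations}, in which hydrostatic equilibrium replaces the vertical momentum balance. Lions, Temam and Wang \cite{LTW93,LTW95} joined two copies of these equations by a drag law and obtained the \emph{coupled atmosphere-ocean system} (CAO-system).

We use the version of \cite{BBHZ,Bin}, with the vertical coordinate $z$ measured from the interface in both fluids. Thus $z$ is the depth in the ocean, and $p_s-z$ is the pressure coordinate in the atmosphere. Let $\T^2=(\R/2\pi\mathbb Z)^2$, and let $\Omega$ be the disjoint union of $\Omega^\atm=\T^2\times(0,h_\atm)$ and $\Omega^\ocn=\T^2\times(0,h_\ocn)$, where $h_\atm<p_s$. In each layer $h$ denotes the thickness and $\overline f$ the vertical average. Put $\nu=(p_s-z)^2$ on $\Omega^\atm$, $\nu=1$ on $\Omega^\ocn$, and
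\[
L=\DeH+\dz(\nu\dz),\qquad w(f)=-\int_0^z\dH f,\qquad B(f,g)=f\cdot\nH g+w(f)\dz g .
\]
The horizontal velocity $v=(v^\atm,v^\ocn)$, driven by a force $\dt\zeta$, solves
\begin{equation}\label{CAO}\tag{CAO}
\dt v+B(v,v)+\nH p=Lv+\dt\zeta,\qquad \dz p=0,\qquad \dH\overline v=0 .
\end{equation}
The two fluids interact only through the \emph{wind-driven boundary conditions}
\begin{equation}\label{bc}
\nu\dz v^\atm=F([v])=-\dz v^\ocn\ \text{ at } z=0,\qquad \dz v=0\ \text{ at } z=h,
\end{equation}
where $[v]=(v^\atm-v^\ocn)|_{z=0}$ and $F(\xi)=p_s|\xi|\xi$.

Global strong well-posedness is due to Cao and Titi \cite{CT} for one layer, and to Binz, Brandt, Hieber and Z\"ochling \cite{BBHZ} for the CAO-system. Binz \cite{Bin} showed that for $\zeta=0$ every solution converges to a constant, in general only at the rate $1/t$, because the drag degenerates at equilibrium.

A climate is a statistical equilibrium of a forced system. Hasselmann \cite{Has} proposed to view its variability as the response of the slow components, above all the ocean, to random weather. For the CAO-system this raises a precise question: \emph{if noise acts on the atmosphere alone, does the whole system, ocean included, forget its initial state?} We show that it does.

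For a single fluid on which the noise acts directly, much is known. Hairer and Mattingly \cite{HM} proved unique ergodicity of the two-dimensional Navier--Stokes equations with finitely many forced modes. For the primitive equations, invariant measures were constructed in \cite{GKVZ}, and their uniqueness for non-degenerate white noise is treated in \cite{DZZ,Agr}. Mixing under bounded noise is proved in \cite{Bou,BGN,GK}. Recently Lin, Liu and Lu \cite{LLL} obtained a spectral gap under degenerate Brownian forcing. For an ocean driven through its surface by a random stress, well-posedness is studied in \cite{BHHS,Zoe}. We know of no ergodicity result in that situation, or for the CAO-system.

\subsection{Main results}

Let $H=\{v\in\rL^2(\Omega;\R^2):\dH\overline v=0\}$ and $V=H\cap\rH^1$. Let $H_0\subset H$ be the subspace of zero total momentum $\int_\Omega v$. We write $\E(I)=\rH^1(I;\rL^2)\cap\rL^2(I;\rH^2)$. We build on the following result, see \cite[Theorem 3.1]{BBHZ} and \cite[Section 3.1]{Bin}.

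\begin{theoremA}[Global strong well-posedness, \cite{BBHZ}]\label{A}
For $\zeta=0$, $u\in V$ and $T>0$, the system \eqref{CAO}, \eqref{bc} has a unique solution $v\in\E(0,T)$ with $v(0)=u$.
\end{theoremA}

Let $\cU$ be the space of fields in $H_0$ which \emph{vanish in the ocean} and are, in the atmosphere, linear combinations of
\[
\xi\,e^{ik\cdot x}\cos(n\pi z/h_\atm),\qquad \xi\in\C^2,\quad k\in\mathbb Z^2,\ |k|\le1,\quad n\in\{0,1\}.
\]
It has dimension $14$. Fix any basis $e_1,\dots,e_{14}$ of $\cU$, any $e_0\in\cU$, and independent Brownian motions $W^k$, and set
\begin{equation}\label{noise}
\zeta(t)=te_0+\sum_{k=1}^{14}W^k(t)e_k .
\end{equation}
No condition is imposed on the size of the mean force $e_0$ or of the noise.

The total momentum is conserved. We therefore fix $c\in\R^2$ and work on
\[
X=(c+H_0)\cap\rH^1\cap\rL^\infty,\qquad |u|_X=2+\|u\|_{\rH^1}+\|u\|_\infty,\qquad X_R=\{u\in X:|u|_X\le R\},
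\]
with the $\rL^2$-metric. The sets $X_R$ are compact. Boundedness of the data is immaterial for the long-term behaviour, since strong solutions lie in $\rH^2\subset\rL^\infty$ at almost every time.

\begin{theoremA}[Long-term behaviour of the stochastic CAO-system]\label{B}
The system \eqref{CAO}, \eqref{bc}, \eqref{noise} generates a Markov semigroup $(P_t)$ on $X$ with exactly one invariant probability measure $\mu$. All moments of $|u|_X$ under $\mu$ are finite. For all $\alpha,R>0$ there is $C$ such that
\[
\Bigl|P_t\mathrm G(u)-\int\mathrm G\,d\mu\Bigr|\le C(1+t)^{-\alpha}\bigl(\sup|\mathrm G|+\operatorname{Lip}\mathrm G\bigr)
\]
for all $t\ge0$, all $u\in X_R$ and all bounded Lipschitz functions $\mathrm G$ on $X$.
\end{theoremA}

The reason is that the fourteen atmospheric modes observe the entire ocean. The linearized system and its adjoint are written out in Section \ref{s:lin}.

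\begin{theoremA}[Observability of the ocean from the atmosphere]\label{C}
For almost every path \eqref{noise} the following holds for all $u\in X$. Let $v$ be the solution with $v(0)=u$, and let $I\subset(0,1)$ be an open interval such that $|[v]|$ is bounded away from zero on $I\times\T^2$. If $\phi$ solves the adjoint linearized system and $\phi(t)\perp\cU$ for all $t\in I$, then $\phi$ equals one constant vector on $I\times\Omega$.
\end{theoremA}

By duality, the linearized system on $I$ is approximately controllable in $H_0$ by forces in $\cU$. The condition on $[v]$ holds with positive probability (Lemma \ref{wind}), and this suffices for Theorem \ref{B}.

\subsection{Main challenges, new contributions and open problems}

Degenerate noise is usually spread by Lie brackets with the advection term \cite{AS,HM,BGN}. The bracket of two atmospheric fields is again atmospheric, so this argument stops at the sea surface. It shows that, up to a constant, $\phi$ vanishes in the atmosphere and $\phi^\ocn=\dz\phi^\ocn=0$ at $z=0$.

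For a parabolic equation these Cauchy data would force $\phi^\ocn=0$. Here they are incomplete. The wind exerts only a tangential stress, so nothing is known about the adjoint surface pressure $q$. Moreover, $q$ depends on $\phi^\ocn$ over the whole depth, and a Carleman weight that is largest at the surface cannot absorb it. Our main new contribution is Proposition \ref{pressure}, which shows that $\nH q=0$ almost surely.

We do not know whether the rate in Theorem \ref{B} is exponential. Temperature, salinity and mean forces outside $\cU$ are not treated here.

\subsection{A toy example and the main ideas of the proof}

Consider, for $t\in\R$ and $z>0$,
\begin{align*}
(\dt-\dz^2)\Theta&=0, & \dz\Theta|_{z=0}&=-T,\\
(\dt+\dz^2)\Phi&=\tfrac12\alpha z^2\Theta+z^3r, & \Phi|_{z=0}=\dz\Phi|_{z=0}&=0 .
\end{align*}
Here $\Theta$ stands for the current, $T$ for the wind stress and $\Phi$ for the adjoint state. The constant $\alpha$ stands for $\nH q$, and $r\in\rH^1_t\rL^2_z$ is an error. Take the Fourier transform in time and put $\lambda=\sqrt{i\omega}$. Then $\widehat\Theta=\lambda^{-1}e^{-\lambda z}\widehat T$. Testing the second equation with $e^{-\bar\lambda z}$ gives
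\[
\frac{\alpha\widehat T}{\lambda(\lambda+\bar\lambda)^3}=-\int_0^\infty e^{-\bar\lambda z}z^3\widehat r\,dz .
\]
Hence $\alpha T\in\rH^{3/4}_{\rm loc}$. A Brownian path is not even in $\rH^{1/2}_{\rm loc}$, so a Brownian stress forces $\alpha=0$. The mechanism is related to the steady streaming produced by an oscillating boundary layer \cite{Ril}.

Once the pressure is removed, a classical Carleman argument \cite{SS} carries the information to the sea floor. To detect roughness path by path we follow the quadratic variation idea of Mattingly and Pardoux \cite{MP}, in the language of controlled paths \cite{Gub}.

As in \cite{HM,KNS}, approximate controllability and parabolic compactness allow us to bring two solutions closer by shifting the noise. Here this works only with a fixed positive probability, but the contraction is as strong as we like. It therefore suffices that the \emph{logarithm} of the Lipschitz constant of the flow has moments. We obtain these from an $\rL^{2+\eps}$-estimate, a device familiar from compressible flow (cf.\ \cite{MV}), followed by De Giorgi--Stampacchia truncation \cite{Sta}.

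\subsection{Structure of the article}

Section \ref{s:pre} collects tools. In Section \ref{s:dyn} we construct the Markov process and prove moment bounds. Theorem \ref{C} is proved in Section \ref{s:obs} and Theorem \ref{B} in Section \ref{s:asy}.

\section{Preliminaries}\label{s:pre}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $\rL^2(\Omega)$, and $\|\cdot\|_r$ for the $\rL^r$-norm. Functions independent of $z$ are regarded as functions on $\Omega$. On $\cU$ we use the norm $|e|=\|e\|_{\rC^2}$. Put
\[
\mathfrak a(f,g)=\int_\Omega\nH f:\nH g+\nu\,\dz f\cdot\dz g,\qquad b(f,g,\phi)=\int_\Omega B(f,g)\cdot\phi,\qquad
\rD(v)=\mathfrak a(v,v)+p_s\int_{\T^2}|[v]|^3 .
\]
For $f\in V$ we have $b(f,g,\phi)=-b(f,\phi,g)$. Let $\mathrm n(g)=\|g\|_{\rH^1}^{1/2}\|g\|_{\rH^2}^{1/2}$. H\"older's inequality, with $(f,w(f))$ measured in $\rL^\infty_z$, and Ladyzhenskaya's inequality on $\T^2$ give
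\begin{equation}\label{tri}
\|B(f,g)\|\le C\mathrm n(f)\mathrm n(g),\qquad
|b(f,g,\phi)|+|b(g,f,\phi)|\le C\mathrm n(g)\|f\|_{\rH^1}\|\phi\|^{1/2}\|\phi\|_{\rH^1}^{1/2}.
\end{equation}
On an interval $I$ of length at most one let $\en f^2=\sup_I\|f\|^2+\int_I\|\nabla f\|^2$. The parabolic embeddings in three and in two dimensions give, uniformly in $I$,
\begin{equation}\label{emb}
\|f\|_{\rL^{10/3}(I\times\Omega)}+\bigl\|(\overline{|f|^2})^{1/2}\bigr\|_{\rL^4(I\times\Omega)}\le C\en f .
\end{equation}
The Poincar\'e inequality of \cite[Section 4.1]{Bin} implies
\begin{equation}\label{poin}
\|v-c\|^2\le C\bigl(\rD(v)+\rD(v)^{2/3}\bigr)\qquad\text{for } v\in(c+H_0)\cap V .
\end{equation}

Let $\F=\rH^{1/4}(I;\rL^2(\T^2))\cap\rL^2(I;\rH^{1/2}(\T^2))$. We use \emph{maximal regularity} in the following form \cite[Chapter 4]{LM}. The solution of $\dt Z-LZ=f$ with Neumann data $g$ satisfies
\[
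\|Z\|_\E\le C\bigl(\|f\|_{\rL^2\rL^2}+\|g\|_\F+\|Z(0)\|_{\rH^1}\bigr),
\]
and the same holds for homogeneous Dirichlet conditions if $Z(0)\in\rH^1_0$. Furthermore $\E\subset\rC(\overline I;\rH^1)$, and the trace at $z=0$ satisfies
\begin{equation}\label{trace}
\E\to\rH^{3/4}_t\rL^2_x\cap\rL^2_t\rH^{3/2}_x\cap\rL^\infty_t\rH^{1/2}_x\subset\rL^6_{t,x},\qquad
\|[y]\|_\F\le C\|y\|_\E^{1/2}\|y\|_{\rL^2\rL^2}^{1/2}.
\end{equation}

Let $\zeta$ be a bounded measurable path in $\cU$. We call $v$ a \emph{solution} if $y=v-\zeta$ lies in $\E$, takes values in $H$, and satisfies
\begin{equation}\label{y}
\dt y+B(v,y)-Ly+\nH p=g:=L\zeta-B(v,\zeta),\qquad \nu\dz y|_{z=0}=\pm F([v]),\quad \dz y|_{z=h}=0 .
\end{equation}
The upper sign refers to the atmosphere. We abbreviate $w=w(v)$. Averaging in $z$ shows that $p=p_1+p_2$, where
\begin{equation}\label{p}
p_1=-\DeH^{-1}\dH\dH\overline{v\otimes v},\qquad \nH p_2=\mp h^{-1}QF([v]),\qquad Q=\nH\DeH^{-1}\dH .
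\end{equation}

\begin{lem}[Truncation]\label{DG}
Let $|I|\le1$ and $4<r\le9/2$, and let $G$ be independent of $z$. Suppose that $\theta_k=(\theta-k)_+$ satisfies
\[
\en{\theta_k}^2\le C_0\iint_{\{\theta>k\}}\bigl(G^2+|f|\theta_k\bigr)<\infty\qquad\text{for all }k\ge k_0 .
\]
Then $\theta\le k_0+C(r-4)^{-1}\Gamma$, where $\Gamma=\|G\|_{\rL^r(I\times\Omega)}+\|f\|_{\rL^{8/3}(I\times\Omega)}$ and $C$ depends only on $C_0$ and $\Omega$.
\end{lem}

\begin{proof}
All norms are taken on $I\times\Omega$. Let $a_k=\overline{\mathbf 1_{\{\theta>k\}}}$ and $\Pi(k)=\|a_k\|_2+\|a_k\|_1^{3/5}$. Then $\Pi\le\Pi_0$ for a constant $\Pi_0$. By \eqref{emb}, $(l-k)^2\Pi(l)\le C\en{\theta_k}^2$ for $l>k$. H\"older's inequality and \eqref{emb} give
\[
\en{\theta_k}^2\le C\Gamma^2\bigl(\|a_k\|_{r/(r-2)}+\|a_k\|_1^{13/20}\bigr),\qquad \|a_k\|_{r/(r-2)}\le\|a_k\|_1^{1-4/r}\|a_k\|_2^{4/r}.
\]
Thus $(l-k)^2\Pi(l)\le C_1\Gamma^2\Pi(k)^{1+\beta}$ with $\beta=\frac23(1-\frac4r)<\frac1{12}$. Define $k_{n+1}=k_n+(2C_1)^{1/2}\Gamma(2^{-n}\Pi_0)^{\beta/2}$. By induction $\Pi(k_n)\le2^{-n}\Pi_0$, and $\lim k_n\le k_0+C\Gamma/\beta$.
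\end{proof}

\section{Dynamics}\label{s:dyn}

\subsection{Global a-priori estimates}

The energy norm will have Gaussian tails. The point of the next estimate is that $M^{CM}$ grows more slowly than $e^{\delta M^2}$ for every $\delta>0$.

\begin{prop}\label{apriori}
Let $v$ be a solution on $[0,1]$ with $v(0)=u\in X$, and let
\[
M\ge2+\sup|\zeta|+\sup\|v\|+\Bigl(\int_0^1\rD(v)\Bigr)^{1/2}.
\]
Then $\|v\|_{\rL^\infty\rL^\infty}\le M^{CM}|u|_X^C$. If also $M\ge\|\zeta\|_{\rH^{1/4}}$, then
\[
\|y\|_\E\le M^{CM}|u|_X^C\qquad\text{and}\qquad |v(1)|_X\le M^{CM}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: higher integrability.} Let $\eps=c_0/M\le1/4$, with $c_0$ chosen below, and let $R=2+\|u\|_{\rH^1}$. Put
\[
m=(M^2+|y|^2)^{1/2},\qquad \rho=(\overline{m^2})^{1/2},\qquad d=\bigl(\overline{m^\eps(|\nH y|^2+M^2)}\bigr)^{1/2}.
\]
We claim that
\begin{equation}\label{rho}
\int_0^1\!\!\int_\Omega\rho^{4+\eps}\le M^CR^{3\eps}.
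\end{equation}
We have $|v|\le2m$ and $\|\rho\|\le CM$. By the Cauchy--Schwarz and Jensen inequalities,
\[
|\nH\rho|\le\rho^{-\eps/2}d,\qquad |\dH\overline{v\otimes v}|\le C\rho^{1-\eps/2}d .
\]
Apply $\mathrm W^{1,1}(\T^2)\subset\rL^2(\T^2)$ to $\rho^{2+\eps/2}$, and then Poincar\'e's inequality to $\rho^{1+\eps/2}$. This gives
\begin{equation}\label{GN}
\|\rho\|_{4+\eps}^{2+\eps/2}\le C\|\rho\|\bigl(\|d\|+\|\rho^{1+\eps/2}\|\bigr)\le CM\bigl(\|d\|+M^2\bigr).
\end{equation}

Test \eqref{y} with $m^\eps y$. The transport term vanishes, and $\mathfrak a(y,m^\eps y)\ge\|d\|^2-CM^4$. Since $\dH\overline y=0$,
\[
\langle\nH p_1,m^\eps y\rangle=\int_\Omega\nH p_1\cdot\overline{(m^\eps-\rho^\eps)y}-\eps\int_\Omega p_1\rho^{\eps-1}\,\overline y\cdot\nH\rho .
\]
The inequality $s|s^\eps-1|\le\eps(1+s^2)$ with $s=m/\rho$ yields $|\overline{(m^\eps-\rho^\eps)y}|\le2\eps\rho^{1+\eps}$. By the Calder\'on--Zygmund theorem and \eqref{GN},
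\begin{align*}
|\langle\nH p_1,m^\eps y\rangle|&\le2\eps\|\nH p_1\|_{\frac{4+\eps}3}\|\rho\|_{4+\eps}^{1+\eps}+\eps\|p_1\|_{\frac{4+\eps}2}\|\rho\|_{4+\eps}^{\eps/2}\|d\|\\
&\le C\eps\|\rho\|_{4+\eps}^{2+\eps/2}\|d\|\le Cc_0\bigl(\|d\|+M^2\bigr)\|d\| .
\end{align*}
We fix $c_0$ so that this is at most $\frac12\|d\|^2+CM^4$.

The remaining terms are controlled by the energy. As $y\mapsto m^\eps y$ is monotone, $[y]\cdot[m^\eps y]\ge0$. Hence
\begin{gather*}
-\int_{\T^2}F([v])\cdot[m^\eps y]\le CM\int_{\{z=0\}}m^{8/3}\le CM\int_\Omega\bigl(m^{10/3}+|\dz y|^2\bigr),\\
|\langle\nH p_2,m^\eps y\rangle|\le C\|[v]\|_3^3+C\|\rho\|_4^4,\qquad |\langle g,m^\eps y\rangle|\le\|g\|^2+\int_\Omega m^{10/3}.
\end{gather*}
Here $\|g\|\le CM(1+\|v\|_{\rH^1})$, so by \eqref{emb} all three right-hand sides have time integral at most $M^C$. Finally $\int m(0)^{2+\eps}\le\|m(0)\|^{2-2\eps}\|m(0)\|_3^{3\eps}\le M^CR^{3\eps}$. Thus $\int_0^1\|d\|^2\le M^CR^{3\eps}$, and \eqref{GN} gives \eqref{rho}.

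\emph{Step 2: boundedness.} Let $\chi(t)=1$ or $\chi(t)=t$, and let $\theta=\chi y_i$; the case $-\chi y_i$ is the same. Test the equation for $\theta$ with $\theta_k$, where $k\ge\chi(0)\|y(0)\|_\infty$. The interface term is
\[
p_s\int_{\T^2}|[v]|\bigl([\theta]+\chi[\zeta_i]\bigr)[\theta_k]\ge-CM\int_\Omega\chi|[v]|\bigl(\theta_k+|\dz\theta_k|\bigr).
\]
In $g$ we write $-w\dz\zeta_i=\dH(\dz\zeta_i\int_0^zv)-(\int_0^zv)\cdot\nH\dz\zeta_i$, and we note that $|\int_0^zv|\le C\rho$. We integrate this divergence and $\partial_ip_1$ by parts. Then the hypothesis of Lemma \ref{DG} holds with
\begin{equation}\label{Gf}
G=\chi\bigl(|p_1|+\rho^2+M|[v]|\bigr),\qquad f=\chi|\nH p_2|+M\bigl(m+\rho+|[v]|\bigr).
\end{equation}
Take $r=4+\eps/2$. Since $\rho\in\rL^\infty_t\rH^1(\T^2)$ and $[v]\in\rL^6$, the lemma shows that $Y=\max(1,\sup\chi m)$ is finite. Moreover,
\[
\iint(\chi\rho^2)^r\le Y^4\iint\rho^{4+\eps},\qquad \iint(\chi|[v]|)^r\le CY^{r-3}M^2,\qquad \iint(\chi|[v]|^2)^{8/3}\le CY^{7/3}M^2 .
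\]
By \eqref{p}, \eqref{rho} and $4/r>7/8$, the lemma gives
\[
Y\le CM+C\chi(0)\|u\|_\infty+M^CR^\eps Y^{4/r}.
\]
As $1-4/r\ge\eps/9$, we conclude that $Y\le C\chi(0)\|u\|_\infty+M^{CM}R^9$. The choice $\chi=1$ proves the first claim.

\emph{Step 3: derivatives.} Let $K=M+|u|_X+\|v\|_{\rL^\infty\rL^\infty}$. Let $Z$ solve $\dt Z=LZ$ with $Z(0)=0$ and the Neumann data of $y$. Since $F$ is locally Lipschitz, \eqref{trace} gives
\[
\|Z\|_\E\le CK\|[v]\|_\F\le K^C\bigl(1+\|y\|_\E^{1/2}\bigr).
\]
The function $\nu\dz Z$ is annihilated by $\dt-\DeH-\nu\dz^2$, and $(\dt-\DeH)\overline Z=\mp F([v])/h$. The maximum principle yields $|\dz Z|+|Z|\le CK^2$.

Now $U=y-Z$ has zero Neumann data, and
\[
\dt U-LU+w\dz U=g-v\cdot\nH y-w\dz Z-\nH p .
\]
Both the right-hand side and $\dz U$ have norm at most $K^C$ in $\rL^2\rL^2$. Test with $-\dz(\nu\dz U)$ and use
\[
\Bigl|\int_\Omega w\dz U\cdot\dz(\nu\dz U)\Bigr|=\frac12\Bigl|\int_\Omega\dz\Bigl(\nu^{-1}\int_0^zv\Bigr)\cdot\nH|\nu\dz U|^2\Bigr|\le CK\|\dz U\|\,\|\nH\dz U\| .
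\]
Integration in time gives $\|\dz U\|_{\rL^2\rH^1}\le K^C$. By the Gagliardo--Nirenberg inequality,
\[
\|w\dz U\|^2\le C\|\nH v\|_4^2\|\dz U\|_4^2\le CK^3\|v\|_{\rH^2}\|\dz^2U\| .
\]
Maximal regularity now gives $\|U\|_\E\le K^C(1+\|y\|_\E^{1/2})$. Hence $\|y\|_\E\le K^C$.

\emph{Step 4: smoothing.} Choose $t_1\in(0,\frac14)$ and $t_2\in(\frac12,\frac34)$ with $\|v(t_i)\|_{\rH^1}\le CM$. Steps 1 and 2 on $[t_1,1]$, with $\chi=t-t_1$, give $|v|\le M^{CM}$ for $t\ge\frac12$. Step 3 on $[t_2,1]$ then gives the last claim.
\end{proof}

\subsection{Global random semi-flow}

Let $\cW$ be the closure in $\rC^{1/3}([0,1];\cU)$ of the smooth paths starting at zero, and let $\mathcal H=\{\eta\in\rH^1(0,1;\cU):\eta(0)=0\}$. The law $\gamma$ of \eqref{noise} is a Gaussian measure on $\cW$ with Cameron--Martin space $\mathcal H$. It has full support.

\begin{prop}\label{wp}
For $u\in X$ and $\zeta\in\cW$ there is a unique solution on $[0,1]$, and it takes values in $X$. Its supremum is bounded in terms of $|u|_X$ and $\sup|\zeta|$. For data in $X_R$ and paths in a bounded subset of $\cW$, the functions $y$ are bounded in $\E$, and any two solutions satisfy
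\begin{equation}\label{cont}
\en{v'-v}^2\le C\bigl(\|u'-u\|^2+\sup|\zeta'-\zeta|\bigr).
\end{equation}
For arbitrary data in $X$, if $\eta=\zeta'-\zeta\in\mathcal H$, then $U=v'-v$ satisfies
\begin{equation}\label{diff}
\dt\|U\|^2+c_1\|U\|_{\rH^1}^2\le\ell_v\|U\|^2+\|\dot\eta\|^2,\qquad \ell_v=C\bigl(1+\mathrm n(v)^4\bigr).
\end{equation}
\end{prop}

\begin{proof}
Test the difference of the equations with $U$. We have $b(v',U,U)=0$, the map $F$ is monotone, and \eqref{tri} bounds $b(U,v,U)$. This proves \eqref{diff} and uniqueness. For bounded $\eta$ we test with $y'-y=U-\eta$ instead. The additional terms are at most $C|\eta|(1+|\eta|+\|v\|_{\rH^1}+\|v'\|_{\rH^1})^2$. So \eqref{cont} holds whenever $y,y'$ are bounded in $\E$.

Testing \eqref{y} with $y$ and using Gronwall's lemma bounds $\sup\|v\|^2+\int\rD(v)$ in terms of $\|u\|$ and $\sup|\zeta|$. Proposition \ref{apriori} then gives the stated bounds.

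For existence let $\zeta_n(t)=\zeta(\lfloor nt\rfloor/n)$. Applying Theorem \ref{A} between the jumps produces solutions $v_n$ with $y_n\in\E$. Since $\int|\zeta_n(t+s)-\zeta_n(t)|^2dt\le C|s|^{2/3}$, the paths $\zeta_n$ are bounded in $\rH^{1/4}$. Thus $y_n$ is bounded in $\E\cap\rL^\infty\rL^\infty$, and it is a Cauchy sequence for $\en\cdot$ by \eqref{cont}. The limit solves \eqref{y}. Testing with constants shows that the momentum is conserved.
\end{proof}

We write $S(u,\zeta)=v(1)$ and $\Lambda(u,\zeta)=\int_0^1\ell_v$. By \eqref{diff},
\begin{equation}\label{lip}
\|S(u',\zeta)-S(u,\zeta)\|\le e^{\Lambda(u,\zeta)}\|u'-u\|\qquad\text{for all }u,u'\in X,
\end{equation}
and likewise at intermediate times. By iteration and independence of the increments of $\zeta$, we obtain a Markov process on $X$ with a Feller semigroup $(P_t)$.

\begin{lem}[Lyapunov functional]\label{lyap}
For every $\sigma>2$ there is a function $\cV\ge|\cdot|_X^\sigma$ on $X$ such that
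\[
P_1\cV\le\tfrac12\cV+C,\qquad \Ex\,\Lambda(u,\zeta)^\sigma\le C\cV(u),
\]
and $\sup_{t\ge0}P_t\cV$ is bounded on each $X_R$.
\end{lem}

\begin{proof}
By \eqref{poin}, $\|v-c\|^2\le C(\rD(v)+1)$. For small $a>0$ and $t\le1$, It\^o's formula therefore gives
\[
e^{at}\|v(t)-c\|^2+\int_0^t\rD(v)\le\|u-c\|^2+C+\mathfrak m_t-a\langle\mathfrak m\rangle_t,\qquad \mathfrak m_t=2\sum_k\int_0^te^{as}\langle v-c,e_k\rangle\,dW^k .
\]
The variable $\Xi=\sup_t(\mathfrak m_t-a\langle\mathfrak m\rangle_t)$ satisfies $\Pb(\Xi>r)\le e^{-2ar}$. For $\mathcal E(u)=\exp(a\|u-c\|^2)$ we obtain $P_t\mathcal E\le C\mathcal E^{\exp(-at)}$.

The smallest $M$ allowed in both parts of Proposition \ref{apriori} satisfies $M^2\le C(1+\|u-c\|^2+\Xi+\|\zeta\|_\cW^2)$. By Fernique's theorem, $\Ex M^{jM}\le C_{j,\delta}\,\mathcal E(u)^\delta$ for all $j,\delta>0$. Proposition \ref{apriori} gives
\[
\Ex|v(1)|_X^j\le C_j\mathcal E(u)^{1/2},\qquad \Ex\Lambda^\sigma\le C\mathcal E(u)^{1/2}|u|_X^{C\sigma},\qquad \Ex|v(t)|_X^j\le C_j\mathcal E(u)^{1/2}|u|_X^{Cj}.
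\]
Hence $\cV=\mathcal E+|\cdot|_X^j$ has the required properties if $j$ is large.
\end{proof}

\subsection{Calm and windy periods}

\begin{lem}[Calm]\label{calm}
There is $R_0$ with the following property. For all $R,\eps>0$ there are $T\in\mathbb N$ and an event of positive probability on which $v(T)\in X_{R_0}$ and $\|v(T)-c\|\le\eps$ for all $u\in X_R$.
\end{lem}

\begin{proof}
Let $\eps\le1$. For $\zeta=0$ we have $\dt\|v-c\|^2=-2\rD(v)$. As in \cite{Bin}, \eqref{poin} then shows that $\|v(t)-c\|\to0$ uniformly on $X_R$. By \eqref{cont}, $\|v-c\|\le\eps$ at the times $T-1$ and $T$, provided $T$ is large and $\zeta$ is small in $\rC^{1/3}[0,T]$. On $[T-1,T]$ Proposition \ref{apriori} then applies with a fixed $M$.
\end{proof}

\begin{lem}[Wind]\label{wind}
For every $R$ there are $\delta>0$ and a non-empty open set $\mathcal O_R\subset\cW$ such that $|[v]|\ge1$ on $(1-\delta,1)\times\T^2$ whenever $u\in X_R$ and $\zeta\in\mathcal O_R$.
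\end{lem}

\begin{proof}
Let $K$ bound $|y|$ for $u\in X_R$ and $\sup|\zeta|\le1$. Put $e=(2K+4,0)^\top\cos(\pi z/h_\atm)\in\cU$. Define $\mathcal O_R$ by
\[
|\zeta|<1\text{ on }[0,1-2\delta],\qquad |\zeta|<|e|+1\text{ on }[0,1],\qquad |\zeta-e|<1\text{ on }[1-\delta,1].
\]
For such paths $|y(1-2\delta)|\le K$, and $v$ is bounded independently of $\delta$. So the functions \eqref{Gf} with $\chi=1$ are bounded in $\rL^\infty_t\rL^5$ independently of $\delta$. For small $\delta$, Lemma \ref{DG} on $[1-2\delta,1]$ with $r=9/2$ gives $|y_1|\le K+1$. Hence $[v_1]\ge(2K+3)-2(K+1)=1$ for $t\ge1-\delta$.
\end{proof}

\section{Observability}\label{s:obs}

\subsection{The linearized system}\label{s:lin}

Fix a solution $v$ and put
\[
\mathfrak l_t(\xi,\phi)=\mathfrak a(\xi,\phi)+b(v,\xi,\phi)+b(\xi,v,\phi)+\int_{\T^2}DF([v])[\xi]\cdot[\phi].
\]
The matrix $DF([v])$ is symmetric and bounded below by $p_s|[v]|$. The linearized system with control $\eta\in\mathcal H$ and its adjoint are
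\begin{equation}\label{lin}
\langle\dt\xi,f\rangle+\mathfrak l_t(\xi,f)=\langle\dot\eta,f\rangle,\qquad \langle\dt\phi,f\rangle=\mathfrak l_t(f,\phi)\qquad(f\in V).
\end{equation}
Given $\xi(0)\in H$, respectively $\phi(1)\in H$, they have unique solutions in $\mathbb V=\rL^2V\cap\rH^1V'$. Indeed, \eqref{tri} gives the energy estimate \eqref{diff} for Galerkin approximations. The time derivatives of the limits lie in $\rL^2V'$ by \eqref{tri}, antisymmetry, and $|b(\xi,v,f)|\le C\|v\|_\infty\|\xi\|_{\rH^1}\|f\|_{\rH^1}$.

Write $\xi(1)=J\xi(0)+\mathcal A\eta$. Constants solve the adjoint system, so $J$ preserves $H_0$ and $\mathcal A$ maps into $H_0$. The operator $J$ is compact, because $\mathbb V\subset\rL^2H$ is compact and $\|\xi(1)\|\le C\|\xi\|_{\rL^2H}$ when $\eta=0$.

\subsection{Roughness of the noise}

We use $\widehat f(\omega)=\int e^{-i\omega t}f\,dt$ and $\delta_sf=f(\cdot-s)-f$. Fix a Schwartz function $\Psi\ne0$ with $\operatorname{supp}\widehat\Psi\subset[1,2]$, and let $\Psi_n(s)=2^n\Psi(2^ns)$. For $\zeta\in\cW$ define $W$ by \eqref{noise}, extend it by constants to $\R$, and put $W_n=2^{n/2}\Psi_n*W$. We call $\zeta$ \emph{rough} if
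\[
\int\chi\,W_n^k\,\overline{W_n^l}\,dt\to c_\Psi\delta_{kl}\int\chi\,dt\qquad\text{for all }k,l\text{ and all }\chi\in\rC_c(0,1).
\]
Here the bar denotes complex conjugation and $c_\Psi=\frac1{2\pi}\int|\widehat\Psi|^2\omega^{-2}d\omega>0$.

\begin{lem}\label{rough}
Almost every path is rough. Let $\zeta$ be rough, and let $T\in\rL^2(\R;\C)$ and $A\in\rC_c((0,1);\C^{14})$ satisfy
\begin{equation}\label{ctrl}
\Bigl\|\delta_sT-\sum_kA_k\delta_sW^k\Bigr\|_{\rL^2(\R)}=o(|s|^{1/2})\qquad\text{as }s\to0 .
\end{equation}
If $\int_1^\infty\omega|\widehat T|^2d\omega<\infty$, then $A=0$.
\end{lem}

\begin{proof}
Replacing $W$ by a two-sided Brownian motion changes $W_n$ by $o(1)$, locally uniformly in $(0,1)$. After this change, $W_n^k(2^{-n}\cdot)$ are independent centred stationary Gaussian processes with variance $c_\Psi$ and rapidly decaying correlations. Their law does not depend on $n$. So the integrals above have the stated mean and variance $O(2^{-n})$. The Borel--Cantelli lemma, applied to a countable dense set of functions $\chi$, proves the first claim.

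By Plancherel's theorem, $2^{n/2}\Psi_n*T\to0$ in $\rL^2$. Since $\int\Psi=0$,
\[
2^{n/2}\Psi_n*T-\sum_kA_kW_n^k=2^{n/2}\int\Psi_n(s)\Bigl(\delta_sT-\sum_kA_k\delta_sW^k\Bigr)ds,
\]
which tends to zero in $\rL^2$ by \eqref{ctrl}. Therefore $c_\Psi\int|A|^2=\lim\|\sum_kA_kW_n^k\|_{\rL^2}^2=0$.
\end{proof}

For the rest of this section $\zeta$ is rough, and $v$, $I$ and $\phi$ are as in Theorem \ref{C}.

\subsection{The atmosphere}

\begin{prop}\label{air}
After subtracting a constant vector from $\phi$, we have $\phi^\atm=0$ and $\phi^\ocn|_{z=0}=0$ for $t\in I$.
\end{prop}

\begin{proof}
Let $\cN$ be the closed space of all $f\in\rL^2(\Omega^\atm;\C^2)$ with $\int f\cdot\phi(t)=0$ for all $t\in I$. It contains $\cU$. Call an atmospheric field $f$ \emph{admissible} if it is smooth, $\dH\overline f=0$, $f=0$ at $z=0$, and $\dz f=0$ at $z=0$ and $z=h_\atm$. Put $\{e,f\}=B(e,f)+B(f,e)$.

\emph{Step 1: if $f\in\cN$ is admissible and $e\in\cU$, then $\{e,f\}\in\cN$.} We may take $f$ real. Since $[f]=0$, the adjoint equation gives
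\[
0=\mathfrak l_t(f,\phi)=A_0+\sum_kA_kW^k,\qquad A_0=\langle\phi,\{y+te_0,f\}-Lf\rangle,\quad A_k=\langle\phi,\{e_k,f\}\rangle .
\]
Locally in time,
\[
\|\delta_s\phi\|_{\rL^2H}^2\le\|\delta_s\phi\|_{\rL^2V'}\|\delta_s\phi\|_{\rL^2V}=o(|s|),\qquad
\|\delta_sy\|_{\rL^2\rH^1}^2\le C\|\delta_sy\|_{\rL^2\rL^2}\|\delta_sy\|_{\rL^2\rH^2}=o(|s|).
\]
So $A_0,\dots,A_{14}$ are continuous, and their increments are $o(|s|^{1/2})$ in $\rL^2_{\rm loc}$. For $\chi\in\rC_c^\infty(I)$, \eqref{ctrl} therefore holds with $T=0$ and coefficients $\chi A_k$. Lemma \ref{rough} gives $A_k=0$ for $k\ge1$.

\emph{Step 2: $\cN$ contains all mean-free fields.} Let $\psi=1-\cos(\pi z/h_\atm)$. Let $f=\eta e^{ik\cdot x}g(z)\in\cN$ be admissible, and put $G=\int_0^zg$. For $l\in\mathbb Z^2$ with $|l|\le1$ and $\xi\cdot l=0$, Step 1 shows that
\begin{equation}\label{br}
\{\xi e^{il\cdot x}\psi,f\}=ie^{i(k+l)\cdot x}\Bigl((\xi\cdot k)\psi g\,\eta+\bigl((l\cdot\eta)\psi g-(k\cdot\eta)\psi'G\bigr)\xi\Bigr)\in\cN .
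\end{equation}
For $l=0$ we have also used $\{\xi,f\}=i(\xi\cdot k)f\in\cN$. Call $k\ne0$ \emph{good} if $k^\perp e^{ik\cdot x}g\in\cN$ for all $g\in\rL^2$, and \emph{full} if $\eta e^{ik\cdot x}g\in\cN$ for all $\eta$ and $g$.

Let $|k|=1$. Then $k^\perp e^{ik\cdot x}\psi\in\cN$, and \eqref{br} with $l=0$, $\xi=k$ multiplies the profile by $\psi$. The powers $\psi^n$, $n\ge1$, span a dense subspace of $\rL^2$. Hence $k$ is good.

Let $k$ be good, let $|l|=1$ with $l$ not parallel to $k$, and put $m=k+l$. Take $\xi=l^\perp$, $\eta=k^\perp$ and $g\in\rC_c^\infty$. Then \eqref{br} equals $i(l^\perp\cdot k)(k-l)^\perp e^{im\cdot x}\psi g$. By density, $\eta'e^{im\cdot x}g\in\cN$ for all $g\in\rL^2$, where $\eta'=(k-l)^\perp$. Note that $m\cdot\eta'=-2k\cdot l^\perp\neq0$. For $G\in\rC_c^\infty$ we get
\[
\{m^\perp\psi,\eta'e^{im\cdot x}G'\}=-i(m\cdot\eta')\,m^\perp e^{im\cdot x}\psi'G\in\cN .
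\]
Since $\psi'>0$ and $\eta',m^\perp$ are independent, $m$ is full. Such steps lead from $(\pm1,0)$ to all $(\pm1,n)$, then to all $(j,n)$ with $n\ne0$, and then to all $(j,0)$ with $j\ne0$. So every $m\ne0$ is full.

Finally take $|l|=1$, $k=-l$, $\eta=l$, $\xi=l^\perp$ and $g=G'$ with $G\in\rC_c^\infty$. Then \eqref{br} equals $i(\psi G)'l^\perp$. This gives all mean-free fields that depend only on $z$.

\emph{Step 3.} By Step 2, $\phi^\atm(t)$ is constant in space. The test fields $\xi\psi$ show that it is also constant in time. We subtract this constant in both layers. Testing with $\xi(x)\cos(\pi z/h_\atm)$, for arbitrary smooth $\xi$, now gives $DF([v])[\phi]=0$. Since $[v]\ne0$, we conclude that $[\phi]=0$.
\end{proof}

\subsection{Regularity near the sea surface}

From now on function spaces are local in $t\in I$. Let $\E^s$ consist of all $f$ with $(1-\DeH)^{s/2}f\in\E$, and let $\E^\infty=\bigcap_s\E^s$. Elements of $\E^\infty$ are bounded, together with all their horizontal derivatives.

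\begin{lem}\label{smooth}
We have $y\in\E^\infty$ and $z\dz v^\ocn\in\E^\infty$.
\end{lem}

\begin{proof}
Let $\partial$ be a horizontal difference quotient and $v'$ the corresponding translate of $v$. Then
\[
\partial B(v,v)=B(v',\partial v)+B(\partial v,v),\qquad \partial F([v])=\mathcal D\,[\partial v],
\]
where the matrix $\mathcal D$ is bounded and is a Lipschitz function of $([v],[v'])$. By \eqref{trace}, Sobolev embedding and $\zeta\in\rC^{1/3}$, it is also bounded in $\mathrm W^{3/10,3}_t\rL^3_x\cap\rL^3_t\mathrm W^{3/5,3}_x$. H\"older's inequality in the Slobodeckij norms gives
\[
\|\mathcal Dg\|_\F\le C\bigl(\|g\|_\F+\|g\|_{\rL^6_{t,x}}\bigr).
\]
Let $\chi$ be a cut-off supported in a short interval $I'\subset I$, and let $\xi=\chi\partial y$. Maximal regularity, \eqref{p} and \eqref{tri} yield
\[
\|\xi\|_\E\le C\|\mathrm n(v)\|_{\rL^4(I')}\|\xi\|_\E+C\|[\xi]\|_{\F\cap\rL^6}+C_\chi .
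\]
The first term is absorbed if $I'$ is short. The trace $\E\to\F\cap\rL^6$ is compact, so the second term is at most $\frac14\|\xi\|_\E+C\|\xi\|_{\rL^2\rL^2}$. Hence $y\in\E^1$.

Suppose that $y\in\E^s$ with $s\ge1$, and let $s'=s+\frac12$. Then $\rH^{s'}(\T^2)$ is an algebra. By interpolation $\nabla v\in\rL^4_t\rL^2_z\rH^{s'}_x$, and so $v,w\in\rL^4_t\rL^\infty_z\rH^{s'}_x$. Thus $B(v,v)\in\rL^2_t\rL^2_z\rH^{s'}_x$. By \eqref{trace},
\[
[v]\in\rL^\infty_t\rH^{s'}_x\cap\rH^{1/4}_t\rH^{s'}_x\cap\rL^2_t\rH_x^{s'+1/2}.
\]
On the range of $[v]$ the function $F$ agrees with a smooth one. Composition with a smooth function is Lipschitz on bounded subsets of $\rH^{s'}$ and obeys Moser's estimate in $\rH^{s'+1/2}$. So $F([v])$ lies in the same spaces, and maximal regularity gives $y\in\E^{s'}$.

In the ocean $v=y$. The function $z\dz v$ vanishes at both boundaries and solves
\[
(\dt-\Delta)(z\dz v)=-2\dz^2v-z\dz B(v,v).
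\]
All horizontal derivatives of the right-hand side lie in $\rL^2\rL^2$, so $z\dz v\in\E^\infty$.
\end{proof}

We now work in the ocean and omit the superscript. A statement such as $f\in\rH^1_t\rH^j_z$ is meant to hold for all horizontal derivatives of $f$. By Proposition \ref{air} the drag term drops out of \eqref{lin}. Integrating by parts, we find that $\phi$ is a weak solution of
\begin{equation}\label{adj}
\dt\phi+\Delta\phi+\cR\phi=\nH q,\qquad \cR\phi=B(v,\phi)-\sum_j\phi_j\nH v_j+\nH\int_0^z\dz v\cdot\phi,
\end{equation}
with zero Neumann data and $\nH q=Q\overline{\cR\phi}$. In addition, $\phi=0$ at $z=0$.

\begin{lem}[Expansion at the surface]\label{taylor}
We have $\phi\in\E^\infty$, $\nH q\in\rH^1_t$, and
\[
\phi=\tfrac12z^2\nH q+z^3\tilde\phi\qquad\text{with}\quad\tilde\phi\in\rH^1_t\rL^2_z\cap\rL^\infty_{t,z}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{smooth}, $\|(1-\DeH)^{s/2}\cR\phi\|\le C_s\|(1-\DeH)^{s/2}\phi\|_{\rH^1}$. Maximal regularity and induction on $s$ give $\phi\in\E^\infty$.

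The derivative $\phi_z=\dz\phi$ has zero Dirichlet data and solves $(\dt+\Delta)\phi_z=-\dz\cR\phi\in\rL^2_t\rL^2_z$. So $\phi_z\in\E^\infty$, and also $\phi/z=\int_0^1\phi_z(sz)\,ds\in\E^\infty$. Now $\dz\cR\phi-w\dz\phi_z$ is a sum of products with two factors. One is a horizontal derivative, of order at most one, of $v$ or $z\dz v$. The other is such a derivative of $\phi_z$ or $\phi/z$. Both factors lie in $\E^\infty$, so the products lie in $\rH^1_t\rL^2_z$. Furthermore,
\[
\dt(w\dz\phi_z)=\dt w\,\dz\phi_z+w\,\dz\dt\phi_z .
\]
The first term is in $\rL^2_t\rL^2_z$, since $\dt w\in\rL^2_t\rL^\infty_z$ and $\dz\phi_z\in\rL^\infty_t\rL^2_z$. The second is in $\rL^2_t\rH^{-1}_z$. The energy estimate for difference quotients in time gives $\dt\phi_z\in\rL^2_t\rH^1_z$. Then the second term is also in $\rL^2_t\rL^2_z$, and maximal regularity gives $\dt\phi_z\in\E^\infty$.

Thus $\phi\in\rH^1_t\rH^3_z$, and the equation for $\phi_z$ shows that $\dz^3\phi$ is bounded. At $z=0$, \eqref{adj} reads $\dz^2\phi=\nH q$. Taylor's formula gives the claim with $\tilde\phi=\frac12\int_0^1(1-s)^2\dz^3\phi(sz)\,ds$.
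\end{proof}

\subsection{The surface pressure}

\begin{prop}\label{pressure}
We have $\nH q=0$ on $I\times\T^2$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one dimension.} Fix a real $\chi\in\rC_c^\infty(I)$ and a smooth real field $g$ on $\T^2$ with $\dH g=0$. Let $\Phi(t,z)=\chi\int_{\T^2}\phi\cdot g$. Gradients are orthogonal to $g$, so \eqref{adj} gives
\[
(\dt+\dz^2)\Phi=\int_{\T^2}\phi\cdot(\chi'g-\chi\DeH g)+\chi\int_{\T^2}\phi\cdot(v\cdot\nH g+g\cdot\nH v)-\chi\,\dz\int_{\T^2}w\,\phi\cdot g .
\]
Insert the expansion of Lemma \ref{taylor}. The term $\nH q$ does not contribute to the first integral. Since $v$ and $w/z$ lie in $\E^\infty$, we obtain
\begin{equation}\label{Phi}
(\dt+\dz^2)\Phi=\frac{z^2}2\Theta_1-\dz\Bigl(\frac{z^2}2\int_0^z\Theta_2\Bigr)+z^3r_1+\dz(z^4r_2),
\end{equation}
with $r_1,r_2\in\rH^1(\R;\rL^2(0,h))$ and
\[
\Theta_j=\chi\int_{\T^2}v\cdot\alpha_j,\qquad \alpha_2=\nH(g\cdot\nH q),\qquad \alpha_1=\alpha_2-2(\nH^2q)g .
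\]
Both expressions under $\dz$ in \eqref{Phi} vanish at $z=h$, because $w$ does. As $\alpha_j\in\rH^1_t$ and $v\in\E^\infty$, the ocean equation and \eqref{bc} give
\begin{equation}\label{Theta}
(\dt-\dz^2)\Theta_j\in\rL^2(\R;\rH^1(0,h)),\qquad \dz\Theta_j|_{z=0}=-T_j,\qquad \dz\Theta_j|_{z=h}=0,
\end{equation}
where $T_j=\chi\int_{\T^2}F([v])\cdot\alpha_j$.

\emph{Step 2: high frequencies.} Let $\omega\ge1$ and $\lambda=e^{i\pi/4}\sqrt\omega$. We write $O_2(\omega^{-a})$ for a quantity bounded, uniformly in $z$, by $\omega^{-a}$ times a function in $\rL^2(1,\infty)$. The Neumann resolvent $(i\omega-\dz^2)^{-1}$ has norm at most $1/\omega$ on $\rH^1(0,h)\subset\rL^\infty$. So \eqref{Theta} implies
\[
\widehat\Theta_j=\frac{\cosh\lambda(h-z)}{\lambda\sinh\lambda h}\,\widehat T_j+O_2(\omega^{-1})=\lambda^{-1}e^{-\lambda z}\,\widehat T_j+O_2(\omega^{-1}).
\]
Multiply the Fourier transform of \eqref{Phi} by $e^{-\bar\lambda z}$ and integrate over $(0,h)$. We have $i\omega+\bar\lambda^2=0$, and $\Phi=\dz\Phi=0$ at $z=0$. Hence the left-hand side reduces to an exponentially small boundary term at $z=h$.

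By the Cauchy--Schwarz inequality, after an integration by parts for $r_2$, the terms with $r_1$ and $r_2$ are $O_2(\omega^{-11/4})$. The errors in $\widehat\Theta_j$ contribute $O_2(\omega^{-5/2})$. Evaluating the main terms on $(0,\infty)$, we find
\[
\frac{\widehat T_1}{\lambda(\lambda+\bar\lambda)^3}-\frac{\bar\lambda}{\lambda^2}\Bigl(\frac1{\bar\lambda^3}-\frac1{(\lambda+\bar\lambda)^3}\Bigr)\widehat T_2=O_2(\omega^{-5/2}).
\]
Now $\lambda/\bar\lambda=i$ and $-i((1+i)^3-1)=2+3i$. Therefore
\begin{equation}\label{key}
\widehat T_1-(2+3i)\widehat T_2=O_2(\omega^{-1/2}).
\end{equation}

\emph{Step 3: roughness.} For $e\in\cU$ put $\tau_e=DF([v])[e]$. We have
\[
\delta_sF([v])=DF([v])\delta_s[v]+O(|\delta_s[v]|^2).
\]
Here $[y]$ is bounded, $\|\delta_s[y]\|_{\rL^2\rL^2}=O(|s|^{3/4})$, and $|\delta_sW|^2=O(|s|^{2/3})$. Also $\chi\alpha_j\in\rH^1_t$. So $T_j$ satisfies \eqref{ctrl} with the real continuous coefficients
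\[
A^j_k=\chi\int_{\T^2}\tau_{e_k}\cdot\alpha_j .
\]
By \eqref{key}, Lemma \ref{rough} applies to $T_1-(2+3i)T_2$ and yields $A^1_k=(2+3i)A^2_k$. Taking imaginary parts, we get $A^2_k=0$.

Thus $\int_{\T^2}(\dH\tau_e)\,\nH q\cdot g=0$ for all $t\in I$, all $e\in\cU$ and all divergence-free $g$. So $(\dH\tau_e)\nH q$ is curl-free, that is,
\begin{equation}\label{par}
\nH^\perp(\dH\tau_e)\cdot\nH q=0\qquad\text{on }I\times\T^2 .
\end{equation}

\emph{Step 4.} Fix $(t,x^0)$, and let $\mathbf e_j$, $j=1,2$, be a coordinate vector. The field
\[
e=\bigl(1-\cos(x_j-x^0_j)\bigr)\cos(\pi z/h_\atm)\,\mathbf e_j
\]
belongs to $\cU$. Both $[e]$ and $\nH[e]$ vanish at $x^0$. Hence $\nH\dH\tau_e=DF([v])_{jj}\,\mathbf e_j$ at $(t,x^0)$, and $DF([v])_{jj}>0$. By \eqref{par}, $\nH q(t,x^0)$ is parallel to both $\mathbf e_1$ and $\mathbf e_2$, so it vanishes.
\end{proof}

\subsection{The deep ocean}

\begin{proof}[Proof of Theorem \ref{C}]
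It remains to show that $\phi^\ocn=0$. All horizontal derivatives of $\dz v$ lie in $\rL^\infty_{t,x}\rL^2_z$. By \eqref{adj} and Proposition \ref{pressure}, locally in $t\in I$,
\begin{equation}\label{ineq}
|\dt\phi+\Delta\phi|^2\le C\Bigl(\mathrm e+\int_0^z\mathrm e\Bigr),\qquad \mathrm e=|\phi|^2+|\nabla\phi|^2 .
\end{equation}
Since its Cauchy data vanish, $\phi$ stays in $\E$ when extended by zero to $z<0$.

Fix $t_0\in I$ and let $\theta=\frac12(2h-z)^2-a(t-t_0)^2$. Choose $a$ so large that the times occurring in $\{\theta\ge h^2/2,\ 0\le z\le h\}$ form a compact subset of $I$. Let $f\in\E$ have compact support in $I\times\T^2\times(-1,h)$, and put $g=e^{\tau\theta}f$. Then $e^{\tau\theta}(\dt+\Delta)f=\mathsf Sg+\mathsf Ag$, where
\[
\mathsf S=\Delta+\tau^2\theta_z^2-\tau\theta_t,\qquad \mathsf A=\dt-2\tau\theta_z\dz-\tau .
\]
Integration by parts gives
\[
2\iint\mathsf Sg\cdot\mathsf Ag=\iint4\tau|\dz g|^2+(4\tau^3\theta_z^2-2a\tau)|g|^2,\qquad
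\iint|\nabla g|^2\le\iint|\mathsf Sg||g|+C\tau^2|g|^2 .
\]
As $|\theta_z|\ge h$, we obtain for large $\tau$ the Carleman estimate
\[
\tau\iint e^{2\tau\theta}\bigl(|f|^2+|\nabla f|^2\bigr)\le C\iint e^{2\tau\theta}|\dt f+\Delta f|^2 .
\]

Let $h^2/2<\theta_1<\theta_2$. Take $f=\chi(\theta)\phi$, where $\chi=0$ below $\theta_1$ and $\chi=1$ above $\theta_2$. The weight decreases in $z$. So on $\{\theta>\theta_2\}$ the weighted integral of $\int_0^z\mathrm e$ is at most $h$ times that of $\mathrm e$. By \eqref{ineq},
\[
(\tau-C)\iint_{\{\theta>\theta_2\}}e^{2\tau\theta}\,\mathrm e\le Ce^{2\tau\theta_2}.
\]
Letting $\tau\to\infty$ shows that $\phi=0$ on $\{\theta>\theta_2\}$. Letting $\theta_2\downarrow h^2/2$ gives $\phi(t_0)=0$.
\end{proof}

\section{Asymptotics}\label{s:asy}

\subsection{Contraction by a shift of the noise}

For each $R$ fix a compact set $\mathcal K_R\subset\mathcal O_R$ of rough paths with $\pi_R=\gamma(\mathcal K_R)>0$.

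\begin{lem}\label{contr}
Let $N>0$ and $(u_*,\zeta_*)\in X_R\times\mathcal K_R$. There are $r>0$ and a bounded operator $\cC\colon H_0\to\mathcal H$ of finite rank such that
\[
\|S(u',\zeta+\cC(u'-u))-S(u,\zeta)\|\le e^{-N}\|u'-u\|
\]
whenever $u,u'\in X_R$ are within distance $r$ of $u_*$ and $\|\zeta-\zeta_*\|_\cW\le r$.
\end{lem}

\begin{proof}
Linearize along the solution $v_*$ belonging to $(u_*,\zeta_*)$. Let $\phi(1)\in H_0$ be orthogonal to the range of $\mathcal A$. Since $\langle\mathcal A\eta,\phi(1)\rangle=\int_0^1\langle\dot\eta,\phi\rangle$, we have $\phi(t)\perp\cU$ for all $t$. By Lemma \ref{wind} and Theorem \ref{C}, $\phi(1)$ is constant, hence zero. Thus $\mathcal A$ has dense range in $H_0$.

Let $\Lambda_*$ bound $\Lambda(u,\zeta)$ for $u\in X_R$ and $\|\zeta-\zeta_*\|_\cW\le1$. As $J$ is compact, there is $\cC$ of finite rank with $\|J+\mathcal A\cC\|\le\frac12e^{-N-\Lambda_*}$ on $H_0$.

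Suppose that the claim fails along sequences $u_n,u_n'\to u_*$ and $\zeta_n\to\zeta_*$. The corresponding solutions $v_n,v_n'$ are uniformly bounded and converge to $v_*$ in $\rL^2\rH^1$, by \eqref{cont}. Put $\xi_n=(v_n'-v_n)/\|u_n'-u_n\|$ and $\eta_n=\cC\xi_n(0)$. Then
\[
\langle\dt\xi_n,f\rangle+\mathfrak a(\xi_n,f)-b(v_n',f,\xi_n)-b(\xi_n,f,v_n)+\int_{\T^2}\mathcal D_n[\xi_n]\cdot[f]=\langle\dot\eta_n,f\rangle,
\]
where the matrices $\mathcal D_n$ are bounded and tend to $DF([v_*])$ in $\rL^2$. By \eqref{diff} and \eqref{tri}, $\xi_n$ is bounded in $\mathbb V$. Along a subsequence, $\xi_n\to\xi$ weakly in $\mathbb V$ and strongly in $\rL^2H$, and $\eta_n\to\cC\xi(0)$ in $\mathcal H$. For smooth $f$ we may pass to the limit. So $\xi(1)=(J+\mathcal A\cC)\xi(0)$ with $\|\xi(0)\|\le1$.

By \eqref{diff}, $\|\xi_n(1)\|^2\le e^{\Lambda_*}(\|\xi_n(s)\|^2+\int_s^1\|\dot\eta_n\|^2)$. Average over $s\in(1-\delta,1)$, let $n\to\infty$, and then let $\delta\to0$. This gives $\limsup\|\xi_n(1)\|^2\le e^{\Lambda_*}\|\xi(1)\|^2<e^{-2N}$, a contradiction.
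\end{proof}

\begin{lem}[Coupling]\label{couple}
Let $R,N>0$. There is $C_*$ such that for all $u,u'\in X$ one can construct, measurably in $(u,u')$, paths $\zeta,\zeta'$ of law $\gamma$ and a random variable $\beta\in\{0,1\}$ with
\begin{equation}\label{fail}
\Pb\bigl(\|S(u',\zeta')-S(u,\zeta)\|>e^{\Lambda(u,\zeta)-N\beta}\|u'-u\|\bigr)\le C_*\|u'-u\|,
\end{equation}
and with $\Pb(\beta=1)\ge\pi_R$ if $u,u'\in X_R$.
\end{lem}

\begin{proof}
Cover the compact set $X_R\times\mathcal K_R$ by finitely many balls of radii $r_i/4$, where $r_i$ and $\cC_i$ are given by Lemma \ref{contr} at the centres. Choose Lipschitz functions $\chi_i\ge0$ supported in the doubled balls, with $\sum_{i\ge1}\chi_i\le1$ and with equality on $X_R\times\mathcal K_R$. Put $\chi_0=1-\sum_{i\ge1}\chi_i$, $\cC_0=0$ and $r_0=\min_{i\ge1}r_i/4$.

If $u$ or $u'$ lies outside $X_R$, take $\zeta'=\zeta$ and $\beta=0$, and use \eqref{lip}. If both lie in $X_R$ and $\|u'-u\|>r_0$, take $\zeta'=\zeta$ and $\beta=1$. Then \eqref{fail} is trivial for $C_*\ge1/r_0$.

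In the remaining case sample $\zeta$, and then an index $i$ with probability $\chi_i(u,\zeta)$. Put $\eta_i=\cC_i(u'-u)$, $\tilde\zeta=\zeta+\eta_i$ and $\beta=\mathbf 1_{\{i\ne0\}}$. By Lemma \ref{contr} and \eqref{lip}, the event in \eqref{fail} does not occur with $\tilde\zeta$ in place of $\zeta'$. The law of $\tilde\zeta$ has the $\gamma$-density $\varrho=\sum_i\chi_i(u,\cdot-\eta_i)\varrho_i$, where $\varrho_i$ is the Cameron--Martin density of the shift by $\eta_i$. Hence
\[
\|\varrho-1\|_{\rL^1(\gamma)}\le\sum_i\bigl(\|\varrho_i-1\|_{\rL^1(\gamma)}+\operatorname{Lip}(\chi_i)\|\eta_i\|_\cW\bigr)\le C_*\|u'-u\| .
\]
Set $\zeta'=\tilde\zeta$ with probability $\min(1,1/\varrho(\tilde\zeta))$. Otherwise sample $\zeta'$ from the normalization of $(1-\varrho)_+\gamma$. Then $\zeta'$ has law $\gamma$, and $\Pb(\zeta'\ne\tilde\zeta)\le C_*\|u'-u\|$.
\end{proof}

\subsection{Trapping region}

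Fix $\sigma>2$ and $\cV$ as in Lemma \ref{lyap}, and write $\cV(u,u')=\cV(u)+\cV(u')$. We show that a pair of solutions near the diagonal stays there with high probability.

\begin{prop}\label{trap}
There is a coupling $(u_j,u_j')_{j\ge0}$ of the solutions at integer times such that, for $s\ge1$ and $\|u'-u\|\le e^{-s}$,
\[
\Pb\bigl(\|u_j'-u_j\|\le e^{-s/2-j}\text{ for all }j\bigr)\ge1-Cs^{1-\sigma/2}\,\cV(u,u').
\]
\end{prop}

\begin{proof}
Let $\mathrm U=\cV^{1/\sigma}$ and $\vartheta=2^{-1/\sigma}$. By Jensen's inequality, $P_1\mathrm U\le\vartheta\mathrm U+C_1$ and $\Ex\Lambda\le C_1\mathrm U$. Put $K=(C_1+1)/(1-\vartheta)$. Choose $R$ such that $\mathrm U\ge2KC_1+2$ outside $X_R$, and then choose $N=(2KC_1+2)/\pi_R$. This order is possible because $\pi_R$ does not depend on $N$.

Iterate Lemma \ref{couple}, and denote the variables of step $i$ by $\Lambda_i$ and $\beta_i$. Set
\[
Z_j=\sum_{i<j}(\Lambda_i-N\beta_i)+K\bigl(\mathrm U(u_j)+\mathrm U(u_j')\bigr).
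\]
Given the past, the mean of $Z_{j+1}-Z_j$ is at most
\[
2KC_1-\mathrm U(u_j)-\mathrm U(u_j')-N\pi_R\mathbf 1_{\{u_j,u_j'\in X_R\}}\le-2 .
\]
So $Z_j\le Z_0-2j+\mathfrak m_j$, where $\mathfrak m$ is the martingale part of $Z$. By Lemma \ref{lyap}, $\Ex|Z_{j+1}-Z_j|^\sigma\le C\cV(u,u')$. Burkholder's inequality gives $\Ex|\mathfrak m_j|^\sigma\le Cj^{\sigma/2}\cV(u,u')$. Hence, outside an event of probability at most
\[
C\cV(u,u')\Bigl(s^{-\sigma}+\sum_jj^{\sigma/2}(s+j)^{-\sigma}\Bigr)\le Cs^{1-\sigma/2}\cV(u,u'),
\]
we have $Z_0\le s/4$ and $\mathfrak m_j\le s/4+j$ for all $j$. In that case $\sum_{i<j}(\Lambda_i-N\beta_i)\le s/2-j$. So $\|u_j'-u_j\|\le e^{-s/2-j}$ until the event in \eqref{fail} first occurs. The probability that it occurs at a step starting from such a distance is at most $C_*\sum_je^{-s/2-j}$.
\end{proof}

\subsection{Convergence to the invariant measure}

\begin{proof}[Proof of Theorem \ref{B}]
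By Lemma \ref{lyap} and the compactness of $X_R$, the laws of a solution are tight in $X$. The Krylov--Bogolyubov argument yields an invariant measure $\mu$. By lower semicontinuity, $\int\cV\,d\mu<\infty$ for every $\sigma$, which proves the moment bounds.

We claim that there are $T\in\mathbb N$ and $\kappa>0$ with the following property. For each $n\ge1$ there is a coupling over $m=2n+T$ steps such that
\begin{equation}\label{block}
\Pb\bigl(\|u_m'-u_m\|>e^{-n}\bigr)\le(1-\kappa)\mathbf 1_{\{\|u'-u\|>e^{-n}\}}+Cn^{1-\sigma/2}\cV(u,u').
\end{equation}
If $\|u'-u\|\le e^{-n}$, this is Proposition \ref{trap} with $s=n$. If $\cV(u,u')>2^n$, it is trivial for large $C$.

Otherwise we proceed in three stages. Fix $s$ so large that the probability in Proposition \ref{trap} is at least $\frac12$ for data in $X_{R_0}$.
\begin{enumerate}
\item Use the same noise for $n$ steps. By Lemma \ref{lyap}, both solutions then lie in a fixed set $X_{R_1}$ with probability at least $\frac12$.
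\item Use the same noise for $T$ further steps, with $T$ from Lemma \ref{calm} for $R_1$ and $\eps=e^{-s}/2$. With a fixed positive probability, both solutions end in $X_{R_0}$ at distance at most $e^{-s}$.
\item Use Proposition \ref{trap} for $n$ steps. With probability at least $\frac12$, the final distance is at most $e^{-n}$.
\end{enumerate}
This proves \eqref{block}.

Iterate \eqref{block} $n$ times and use $\Ex\cV(u_j,u_j')\le C\cV(u,u')$. If $\sup|\mathrm G|+\operatorname{Lip}\mathrm G\le1$, we obtain
\[
|P_{nm}\mathrm G(u)-P_{nm}\mathrm G(u')|\le e^{-n}+2(1-\kappa)^n+Cn^{1-\sigma/2}\cV(u,u')\le Cn^{1-\sigma/2}\cV(u,u').
\]
For large $t$ let $n$ be maximal with $n(2n+T)\le t$. Integrate the first argument against the law of $v(t-nm)$ and the second against $\mu$. This gives
\[
\Bigl|P_t\mathrm G(u)-\int\mathrm G\,d\mu\Bigr|\le Ct^{\frac12-\frac\sigma4}\Bigl(\sup_{t'\ge0}P_{t'}\cV(u)+\int\cV\,d\mu\Bigr).
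\]
Since $\sigma$ is arbitrary, the asserted rate follows. Finally, if $\mu'$ is invariant, then $\int\mathrm G\,d\mu'=\int P_t\mathrm G\,d\mu'\to\int\mathrm G\,d\mu$ by dominated convergence. Hence $\mu'=\mu$.
\end{proof}

\end{document}
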